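\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\agr}{agr}
\DeclareMathOperator*{\Ex}{\mathbf{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\epsilon}
\newcommand{\FPT}{\mathrm{FPT}}
\newcommand{\Wone}{\mathrm{W}[1]}

\title{Auction Signaling Requires Quasipolynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An auctioneer often knows much more about an item than she is able to tell the bidders. The \emph{constrained signaling problem} asks how she should describe the item, using one of $k$ public signals, to maximize the welfare of a second-price auction. For general valuation distributions the best known algorithm takes quasi-polynomial time and obtains welfare $(1-1/e)(\OPT-\eps)$, where values lie in $[0,1]$. The known hardness results left room for a polynomial-time $(1-1/e)$-approximation.

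We show that removing either the quasi-polynomial runtime or the additive loss makes every constant-factor guarantee impossible. Unless $\FPT=\Wone$, no polynomial-time algorithm can distinguish optimal welfare $1$ from optimal welfare at most $\eps$. If 3-SAT needs nearly exponential time, this task takes time $N^{\log^{1-o(1)}N}$, and no constant factor is achievable in polynomial time even when the bidders are independent and identically distributed. Without additive loss, it is NP-hard to beat the ratio $1/n$ obtained by revealing nothing to the $n$ bidders, even using exponentially longer messages than the benchmark. On the positive side, the additive guarantee can be met in polynomial time when the number of bidders or the number of signals is constant.

The main reduction starts from exact clique and does not use the PCP theorem. It encodes a clique as a low-degree curve and uses the signal as a one-time pad, so that one hidden solution serves every item.
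\end{abstract}

\section{Introduction}

A seller of advertising impressions, or of graded commodities, observes each item in detail but announces only a coarse label. Bidders bid their expected value given the label. The choice of labels therefore determines who wins, and how much of the available welfare is realized. Choosing them well is an optimization problem, introduced by Dughmi, Immorlica and Roth~\cite{DIR14} as \emph{communication-constrained signaling}.

In this problem the item is drawn from a known prior over $M$ configurations. The valuations of $n$ bidders are drawn, independently of the item, from a second known distribution. The auctioneer sees the item but not the valuations, announces one of $k$ signals, and runs a second-price auction. Full revelation would maximize welfare, so the whole difficulty lies in deciding what to say with $\log k$ bits. We ask how well this can be done efficiently.

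\subsection{Context and Results}

Dughmi et al.~\cite{DIR14} gave a polynomial-time $(1-1/e)$-approximation when the valuation distribution has constant-size support, and proved that this ratio is optimal even for known valuations. They regarded known valuations as unrealistic, and as a step toward the general Bayesian problem. Cheng, Cheung, Dughmi and Teng~\cite{CCDT14} treated the general problem. They kept the ratio $1-1/e$ at the price of two concessions: an additive loss of $\eps$, and a runtime of $N^{O(\log N/\eps^2)}$ on inputs of size $N$. To our knowledge neither concession was known to be necessary, and no hardness beyond $1-1/e$ was known. We prove that both are necessary, for any constant ratio.

Our main result concerns the runtime (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). For every fixed $\eps>0$, no polynomial-time algorithm distinguishes instances in which $k$ signals achieve welfare $1$ from instances in which they achieve at most $\eps$, unless $\FPT=\Wone$. This excludes every guarantee of the form $\alpha\cdot\OPT-\eps$ with constants $\alpha>\eps$. Under the Satisfiability Hypothesis, which says that 3-SAT on $s$ clauses needs time $2^{s^{1-o(1)}}$, the same reduction gives a lower bound of $N^{\log^{1-o(1)}N}$. The algorithm of~\cite{CCDT14} is then essentially optimal.

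The bidders in these instances are correlated. Our second result shows that independence does not restore tractability (Theorem~\ref{thm:iid}). Under the Satisfiability Hypothesis, even for i.i.d.\ bidders, no polynomial-time algorithm distinguishes welfare $1-\eps$ from welfare $\eps$. Here $\eps$ may be as small as $2^{-\log^{1-\delta}N}$.

Our third result concerns the additive loss (Theorem~\ref{thm:np}). Revealing nothing is a $1/n$-approximation. For every fixed $n\ge2$, any better constant ratio is NP-hard. This remains true if the benchmark uses $O(d)$ bits and the algorithm is allowed $\Omega(2^d)$ bits, for a large constant $d$.

Finally, we locate the source of the quasi-polynomial runtime. A small change to the algorithm of~\cite{CCDT14} gives its guarantee, in expectation, in time $2^{O(\log n\cdot\log k)}\poly(N)$ for fixed $\eps$ (Theorem~\ref{thm:alg}). The additive problem is thus hard only when there are both many bidders and many signals.

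\subsection{Our Techniques}

A signal determines a \emph{winner tuple}, which names a winning bidder for each realization of the valuations. A scheme with $k$ signals is essentially a set of $k$ winner tuples, with each item assigned to the tuple that serves it best~\cite{DIR14}. Each of our reductions has two parts.

\begin{enumerate}
\item \emph{Make a winner tuple encode a proof.} An item is a small view of a purported proof, and a bidder values the item if a local check passes. When the statement is false, any one tuple serves far less than a $1/k$ fraction of the items.
\item \emph{Make one proof serve all items.} The reduction does not know the proof, so the prior must include all possible views, most of them wrong. We add a mask under which the correct view is uniformly distributed. The signal announces a mask that makes the realized item a correct view.
\end{enumerate}

The main difficulty is part (1) in Section~\ref{sec:main}. The item and the valuations are independent, so almost every pair of them must be checked against each other. The usual way to arrange this is birthday repetition of a short PCP~\cite{AIM14}. A clique instance supplies no such PCP: it has no gap, and its constraints are arbitrary tables of polynomial size.

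We instead pass a low-degree curve through the clique and substitute the curve into a low-degree extension of the adjacency table. On a graph with $2^L$ vertices, the resulting certificate has about $L^{1+\delta}$ bits. This is too long to enumerate, but it can be arranged as a matrix in which every row and every column has $O(L)$ bits. A bidder holds a column, an item holds a random linear combination of the rows, and the two can always be compared.

\subsection{Additional Discussion of Related Work}

Signaling in second-price auctions was studied algorithmically by Emek et al.~\cite{EFG12} and Miltersen and Sheffet~\cite{MS12}, for revenue and without a bound on the number of signals. Cheng et al.~\cite{CCD15} gave an additive PTAS for that problem. Badanidiyuru et al.~\cite{BBX18} showed that near-optimal schemes can need exponentially many signals. Dughmi et al.~\cite{DKQ16} proved that general persuasion with few signals is NP-hard to approximate within any constant; see also~\cite{GHHS21}. There the sender and receiver may have conflicting interests, whereas our auction allocates efficiently given the signal. For zero-sum games, hardness of signaling was derived from planted clique in~\cite{Dug14,BCKS16}, and from the Exponential Time Hypothesis (ETH) in~\cite{Rub17}.

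Worst-case quasi-polynomial lower bounds have usually been based on ETH, following Aaronson et al.~\cite{AIM14}; see Golowich~\cite{Gol26} for recent tight bounds. A refutation of ETH has since been announced~\cite{Ope26}. We do not use ETH, and the announced algorithms are not known to refute either of our assumptions~\cite{MIT26,KPS26}.

Our proofs borrow several ideas. Masks were used to turn one solution into a cover by Feige and Kilian~\cite{FK98}. The arithmetization uses the low-degree extension of~\cite{BFLS91} and the vanishing test of~\cite{BS08}. Lemma~\ref{lem:combine} is an elementary ``proximity gap'' statement of the kind developed in~\cite{AHIV17,BKS18,BCI20}; we prove the form we need. Codes have been used to create gaps in parameterized problems in~\cite{KLM19,Lin21,GLR24}, among others. Section~\ref{sec:iid} adapts Manurangsi's construction and counting argument for densest subgraph~\cite{Man17}, and Section~\ref{sec:np} is a reduction from a theorem of Chan~\cite{Cha16}.

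\section{Preliminaries: Auctions and Signaling Schemes}

\subsection{Auctions}

An instance has $n$ bidders, a set $\Theta$ of $M$ \emph{states} (configurations of the item) with prior $\lambda$, and a bound $k$ on the number of signals. It also has a distribution over a finite set $T$ of \emph{scenarios}. In scenario $t$, bidder $i$ has value $\V^t(i,\theta)\in[0,1]$ for the item in state $\theta$. The state and the scenario are independent.

An \emph{explicit} instance lists all the matrices $\V^t$ with their probabilities. An \emph{i.i.d.}\ instance lists a distribution over \emph{types}, each with a value vector in $[0,1]^\Theta$, and a scenario consists of $n$ independent types. In both cases $N$ is the length of the input, with $n$ and $k$ in unary. Logarithms are in base $2$.

\subsection{Signaling Schemes and Winner Tuples}

A signaling scheme announces $\sigma\in[k]$ with probability $\varphi(\theta,\sigma)$ in state $\theta$. Bidders bid their posterior expected values, so the welfare is
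\[
\textit{welfare}(\varphi)=\Ex_t\sum_{\sigma=1}^k\max_{i}\sum_{\theta}\lambda(\theta)\varphi(\theta,\sigma)\V^t(i,\theta).
\]
Let $\OPT_k$ be its maximum, and let $\OPT_\infty=\Ex_{t,\theta}\max_i\V^t(i,\theta)$ be the welfare of full revelation. A \emph{winner tuple} is a map $w:T\to[n]$. Its \emph{score} in state $\theta$ is $g_w(\theta)=\Ex_t\V^t(w(t),\theta)$.

\begin{lemma}[\cite{DIR14}]\label{lem:tuples}
$\OPT_k$ is the maximum of $\Ex_\theta\max_{w\in W}g_w(\theta)$ over sets $W$ of at most $k$ winner tuples. For any $W$, the deterministic scheme that announces a highest-scoring tuple has welfare at least $\Ex_\theta\max_{w\in W}g_w(\theta)$.
\end{lemma}
\begin{proof}
We have $\textit{welfare}(\varphi)=\max_{w_1,\dots,w_k}\Ex_\theta\sum_\sigma\varphi(\theta,\sigma)g_{w_\sigma}(\theta)$. Exchange the maximizations over $\varphi$ and over the tuples.
\end{proof}

Consequently, for every threshold $\tau\ge0$ and every number $K$ of signals,
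\begin{equation}\label{eq:union}
\OPT_K\le\tau+K\cdot\max_w\Ex_\theta\big[g_w(\theta)\,\mathbf 1\{g_w(\theta)\ge\tau\}\big].
\end{equation}
Each of our soundness proofs uses~\eqref{eq:union} to reduce to a single winner tuple.

\subsection{Complexity Assumptions}

The assumption $\FPT\ne\Wone$ says that no algorithm decides whether a graph $G$ has a clique of size $j$ in time $f(j)\poly(|G|)$, for any computable $f$. The \emph{Satisfiability Hypothesis} (SH) of Stearns and Hunt~\cite{SH90} says that for no $\delta>0$ can 3-SAT on $s$ clauses be decided in time $2^{O(s^{1-\delta})}$. Our reductions are deterministic, so the randomized versions of the assumptions rule out randomized algorithms.

A \emph{binary CSP} has variables over an alphabet of size $\nu$ and constraints $(X_a,Y_a,R_a)$ for $a=1,\dots,\kappa$. Constraint $a$ requires the pair of values of the variables $X_a,Y_a$ to lie in the relation $R_a$. We allow $X_a=Y_a$.

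\subsection{Codes}

Let $\FF$ be a field with $q$ elements and $\Sigma$ a finite vector space over $\FF$. A \emph{code} is a subspace $C\subseteq\Sigma^T$. For $u,v\in\Sigma^T$, let $\agr(u,v)$ be the fraction of $t\in T$ with $u(t)=v(t)$, and let $\agr(u,C)=\max_{c\in C}\agr(u,c)$. The code is \emph{$\eta$-separated} if distinct codewords have agreement at most $\eta$.

We view a tuple $b=(b_1,\dots,b_D)$ of words as one word over the alphabet $\Sigma^D$. In this way $C^D$ is a code, and it is $\eta$-separated whenever $C$ is. For $\ell\in\FF^D$ we write $\ell\cdot b=\sum_j\ell_jb_j$, both for tuples of words and for tuples of symbols. We use a standard form of the Johnson bound.

\begin{lemma}\label{lem:johnson}
If $C$ is $\eta$-separated, $\tau>0$ and $\tau^2\ge2\eta$, then any word has agreement at least $\tau$ with at most $2/\tau$ codewords.
\end{lemma}
\begin{proof}
Suppose there are $J$ such codewords, and let $x\ge J\tau$ be the sum of their agreements. The number of them that match the word at a random position has mean $x$ and second moment at most $x+J^2\eta\le x+x^2/2$. Hence $x^2\le x+x^2/2$, so $x\le2$.
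\end{proof}

\section{Signaling in Polynomial Time}\label{sec:main}

This section reduces exact constraint satisfaction, with few constraints over a large alphabet, to approximate signaling.

\begin{theorem}\label{thm:main}
Fix $\delta\in(0,1)$ and an integer $p\ge1$. Let $L$ be a sufficiently large integer and let $\eps=L^{-p}$. Given a binary CSP with alphabet size $\nu=2^L$ and $\kappa\le L^{1-\delta}$ constraints, one can construct in time $\poly(\nu)$ an explicit instance with values in $\{0,1\}$ and $\log k\le\kappa L^\delta$, such that:
\begin{itemize}
\item if the CSP is satisfiable, then $\OPT_k=1$;
\item otherwise $\OPT_k\le\OPT_{k/\eps}\le\eps$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:main}
Fix $\eps\in(0,1)$, and consider the problem of distinguishing $\OPT_k=1$ from $\OPT_k\le\eps$ in explicit instances.
\begin{enumerate}
\item[(a)] Unless $\FPT=\Wone$, it cannot be solved in time $\poly(N)$, or even in time $2^{\poly(\log k)}\poly(N)$.
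\item[(b)] Under SH, it cannot be solved in time $N^{O(\log^{1-\gamma}N)}$ for any $\gamma\in(0,1)$.
\end{enumerate}
\end{corollary}

The corollary is proved in Section~\ref{sec:cor}. The theorem rests on three lemmas. The first turns the CSP into the problem of finding a codeword whose symbols lie in prescribed sets. The second says that a random linear combination of words is not much closer to a code than the words are jointly. The third builds the auction. Given sets $(B_t)_{t\in T}$, call a word $b$ \emph{admissible} if $b(t)\in B_t$ for every $t$.

\begin{lemma}\label{lem:arith}
Consider a binary CSP with $\kappa$ constraints and alphabet size $\nu$. Let $h\ge2$ and $m\ge1$ be integers with $h^m\ge\nu$, let $d=\kappa h$, and let $q\ge2d$ be prime. Put $\Sigma=\FF^3$, $T=\FF\setminus\{1,\dots,\kappa\}$, $D=4m$ and $\eta=d/|T|$. In time $q^{O(d+m)}$ one can list an $\eta$-separated code $C\subseteq\Sigma^T$ with $|C|\le q^{2d}$, and nonempty sets $B_t\subseteq\Sigma^D$, such that:
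\begin{enumerate}
\item[(i)] if the CSP is satisfiable, some codeword of $C^D$ is admissible;
\item[(ii)] otherwise every admissible word $b$ has $\agr(b,C^D)\le3m\eta$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:combine}
Let $C\subseteq\Sigma^T$ be $\eta$-separated, with $1/q\le\eta\le1$. For all $u\in\Sigma^T$ and $b\in(\Sigma^D)^T$, and for uniformly random $\ell\in\FF^D$,
\[
\Ex_\ell\agr(u+\ell\cdot b,\,C)\le\agr(b,C^D)+4D\eta^{1/6}.
\]
\end{lemma}

\begin{lemma}\label{lem:auction}
Let $C$ be as in Lemma~\ref{lem:combine} and let $B_t\subseteq\Sigma^D$ be nonempty sets. Consider the auction in which the state $(\ell,c)$ is uniform in $\FF^D\times C$, the scenario $t$ is uniform in $T$, the bidders are the pairs $(\beta,s)\in\Sigma^D\times\Sigma$, and
\[
\V^t\big((\beta,s),(\ell,c)\big)=\mathbf 1\{\beta\in B_t\text{ and }s+\ell\cdot\beta=c(t)\}.
\]
Let $k=|C|$.
\begin{enumerate}
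\item[(i)] If some codeword of $C^D$ is admissible, then $\OPT_k=1$.
\item[(ii)] If every admissible word $b$ has $\agr(b,C^D)\le\zeta$, then for all $K$ and all $\tau\ge\sqrt{2\eta}$,
\[
\OPT_K\le\tau+\frac{2K}{\tau k}\big(\zeta+4D\eta^{1/6}\big).
\]
\end{enumerate}
\end{lemma}

We derive Theorem~\ref{thm:main} first and prove the lemmas afterwards. Take $h=\lceil L^{\delta/2}\rceil$ and $m=\lceil L/\log h\rceil\le L$. Let $q$ be a prime between $L^{18p+13}$ and $2L^{18p+13}$. For large $L$ we have $d=\kappa h\le L$, so Lemma~\ref{lem:arith} applies, and $1/q\le\eta\le2L^{-18p-12}$. We output the auction of Lemma~\ref{lem:auction}.

Since $\log q=O(\log h)$, we have $m\log q=O(L)$. Also, for large $L$,
\[
\log k\le2d\log q\le\kappa L^\delta\le L.
\]
So the auction has size $q^{O(d+m)}=\poly(\nu)$ and can be written down in that time.

If the CSP is satisfiable then $\OPT_k=1$. If not, we may take $\zeta=3m\eta$, and
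\begin{equation}\label{eq:xi}
\zeta+4D\eta^{1/6}\le19m\eta^{1/6}\le22\eps^3/L.
\end{equation}
With $\tau=\eps/2$ and $K=k/\eps$, Lemma~\ref{lem:auction} gives $\OPT_K\le\eps/2+88\eps/L\le\eps$. This proves Theorem~\ref{thm:main}.

\subsection{Proof of Lemma~\ref{lem:arith}}

Let $H=\{0,\dots,h-1\}\subseteq\FF$, and identify the alphabet with a subset of $H^m$. By interpolation there is a polynomial $P(t,x,y)$, with $x=(x_1,\dots,x_m)$ and $y=(y_1,\dots,y_m)$, such that
\[
P(a,x,y)=\mathbf 1\{(x,y)\notin R_a\}\qquad\text{for all }a\in[\kappa]\text{ and }x,y\in H^m.
\]
We may take its degree to be less than $\kappa$ in $t$ and less than $h$ in each other variable. Define $Z(t)=\prod_{a=1}^\kappa(t-a)$ and $Z_H(z)=\prod_{i\in H}(z-i)$.

\paragraph{The code.}
Consider the triples $(u,v,Q)$ of univariate polynomials with $\deg u,\deg v<\kappa$ and $\deg Q<d$ for which some map $\psi$ from the CSP variables to $\FF$ satisfies
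\begin{equation}\label{eq:consistent}
u(a)=\psi(X_a)\quad\text{and}\quad v(a)=\psi(Y_a)\qquad\text{for all }a\in[\kappa].
\end{equation}
These triples form a vector space. Let $C$ consist of their evaluations on $T$. Distinct triples agree at fewer than $d\le|T|$ points, so we may identify codewords with triples, and $C$ is $\eta$-separated. Also $|C|\le q^{2\kappa+d}\le q^{2d}$.

\paragraph{The sets.}
Let $B_t$ consist of the tuples $\big((x_j,y_j,z_j)\big)_{j=1}^{4m}$ that satisfy
\begin{align}
Z_H(x_j)&=Z(t)\,z_j,\qquad Z_H(y_j)=Z(t)\,z_{m+j}\qquad(j=1,\dots,m),\label{eq:range}\\
P(t,x_1,\dots,x_m,y_1,\dots,y_m)&=Z(t)\sum_{j=1}^{2m}t^{(j-1)d}z_{2m+j}.\label{eq:table}
\end{align}
For $t\in T$ we have $Z(t)\ne0$, so the equations can be solved for $z_1,\dots,z_{2m+1}$ given the other coordinates. Hence $B_t$ is nonempty. The code and the sets can be listed by exhaustive search in time $q^{O(d+m)}$.

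Suppose we substitute codewords $(u_j(t),v_j(t),Q_j(t))$ for $(x_j,y_j,z_j)$. The left sides of~\eqref{eq:range} become polynomials in $t$ of degree less than $d$. The left side of~\eqref{eq:table} has degree at most $(\kappa-1)(1+2m(h-1))<2md$. Every right side has degree less than $\kappa+2md\le3md$.

\paragraph{Part (i).}
Take a satisfying assignment, and let $\psi_j$ be its $j$th coordinate. For $j\le m$, define $u_j,v_j$ from $\psi_j$ by~\eqref{eq:consistent}. For $j>m$, put $u_j=v_j=0$. Each left side in~\eqref{eq:range} and~\eqref{eq:table} vanishes at $t=1,\dots,\kappa$, and so is divisible by $Z$.

Let $Q_1,\dots,Q_{2m}$ be the quotients for~\eqref{eq:range}; they have degree less than $d$. The quotient for~\eqref{eq:table} has degree less than $2md$. Cut its coefficients into $2m$ consecutive blocks of length $d$ to obtain $Q_{2m+1},\dots,Q_{4m}$. The resulting codeword of $C^D$ is admissible.

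\paragraph{Part (ii).}
Suppose an admissible word has agreement greater than $3m\eta$ with a codeword $\big((u_j,v_j,Q_j)\big)_j$ of $C^D$. This codeword satisfies~\eqref{eq:range} and~\eqref{eq:table} at more than $3md$ values of $t$. By the degree bounds, it satisfies them as polynomial identities.

Let $\psi_j$ be a map as in~\eqref{eq:consistent} for $(u_j,v_j)$, and let $\psi=(\psi_1,\dots,\psi_m)$. Evaluate the identities at $t=a\in[\kappa]$, where $Z$ vanishes. Then~\eqref{eq:range} gives $\psi(X_a),\psi(Y_a)\in H^m$, and~\eqref{eq:table} gives $(\psi(X_a),\psi(Y_a))\in R_a$. So the CSP is satisfiable.\qed

\subsection{Proof of Lemma~\ref{lem:combine}}

We begin with two words. The loss must be additive, because the claim will be applied $D$ times.

\begin{claim}\label{cl:two}
Let $C$ be any $\eta$-separated code with $1/q\le\eta\le1$. For all words $v,v'$ and uniformly random $z\in\FF$,
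\[
\Ex_z\agr(v+zv',C)\le\agr\big((v,v'),C^2\big)+4\eta^{1/6}.
\]
\end{claim}
\begin{proof}
Let $\mu$ be the uniform measure on $T$. For $(c,c')\in C^2$, let $S(c,c')$ be the set of positions where $v=c$ and $v'=c'$. Put $\tau=2\eta^{1/3}$, and let $\mathcal L$ be the set of pairs with $\mu(S(c,c'))\ge\tau$. Lemma~\ref{lem:johnson} applied to $C^2$ gives $|\mathcal L|\le\eta^{-1/3}$. Let $U$ be the union of the sets $S(c,c')$ over $\mathcal L$. For each $z$, choose a codeword $c_z$ of maximum agreement with $v+zv'$, and let $A_z$ be the set of positions where they agree. We bound $A_z$ separately outside and inside $U$.

For $z\ne z'$ there is a unique pair $(c,c')\in C^2$ with $c+zc'=c_z$ and $c+z'c'=c_{z'}$, and for this pair $A_z\cap A_{z'}=S(c,c')$. This set is either contained in $U$ or has measure less than $\tau$. By Cauchy--Schwarz, with $z,z'$ independent,
\[
\Big(\Ex_z\mu(A_z\setminus U)\Big)^2\le\Ex_{z,z'}\mu\big((A_z\cap A_{z'})\setminus U\big)\le\tau+1/q\le3\eta^{1/3}.
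\]

Call $z$ \emph{good} if the codewords $c+zc'$, for $(c,c')\in\mathcal L$, are distinct. Two different pairs collide for at most one $z$, so $z$ fails to be good with probability at most $|\mathcal L|^2/(2q)\le\eta^{1/3}/2$. If $z$ is good, at most one pair in $\mathcal L$ has $c+zc'=c_z$, and its set $S(c,c')$ has measure at most $\agr((v,v'),C^2)$. For any other pair, the distinct codewords $c+zc'$ and $c_z$ agree on $A_z\cap S(c,c')$, so that set has measure at most $\eta$. Therefore
\[
\Ex_z\mu(A_z\cap U)\le\agr\big((v,v'),C^2\big)+\eta^{2/3}+\eta^{1/3}/2.
\]
Adding the two bounds proves the claim, since $\sqrt3+3/2<4$.
\end{proof}

For $j=0,\dots,D$, define $u_j=u+\sum_{i\le j}\ell_ib_i$ and
\[
a_j=\agr\big((u_j,b_{j+1},\dots,b_D),\,C^{D-j+1}\big).
\]
Then $a_0\le\agr(b,C^D)$ and $a_D=\agr(u+\ell\cdot b,C)$. Fix $j\ge1$ and $\ell_1,\dots,\ell_{j-1}$. Apply Claim~\ref{cl:two} to the code $C^{D-j+1}$, with
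\[
v=(u_{j-1},b_{j+1},\dots,b_D),\qquad v'=(b_j,0,\dots,0),\qquad z=\ell_j.
\]
Each of $u_{j-1},b_j,\dots,b_D$ is a component of $(v,v')$, so $(v,v')$ has agreement at most $a_{j-1}$ with $(C^{D-j+1})^2$. Hence $\Ex a_j\le\Ex a_{j-1}+4\eta^{1/6}$. Summing over $j$ proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:auction}}

For (i), let $b\in C^D$ be admissible. For each $\sigma\in C$ define the winner tuple $w_\sigma(t)=(b(t),\sigma(t))$. In state $(\ell,c)$, take the signal $\sigma=c-\ell\cdot b$, which lies in $C$ by linearity. The bidder $w_\sigma(t)$ then has value $1$ in every scenario $t$. By Lemma~\ref{lem:tuples}, $\OPT_k=1$.

For (ii), fix a winner tuple $w(t)=(b(t),u(t))$. If $b(t)\notin B_t$, the winner in scenario $t$ has value $0$ in every state, and replacing $b(t)$ by an element of $B_t$ lowers no score. So we may assume that $b$ is admissible. Then
\[
g_w(\ell,c)=\agr(u+\ell\cdot b,\,c).
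\]
For each $\ell$, Lemma~\ref{lem:johnson} shows that at most $2/\tau$ of the $k$ codewords $c$ have $g_w(\ell,c)\ge\tau$. By Lemma~\ref{lem:combine},
\[
\Ex_{\ell,c}\big[g_w\,\mathbf 1\{g_w\ge\tau\}\big]\le\frac{2}{\tau k}\Ex_\ell\agr(u+\ell\cdot b,C)\le\frac2{\tau k}\big(\zeta+4D\eta^{1/6}\big).
\]
Now apply~\eqref{eq:union}.\qed

\subsection{Proof of Corollary~\ref{cor:main}}\label{sec:cor}

In both parts we use Theorem~\ref{thm:main} with $p=1$. We can increase $L$ at will by adding unused symbols to the alphabet, and in particular we assume $L\ge1/\eps$.

For (a), suppose there is an algorithm with runtime $2^{O((\log k)^A)}\poly(N)$, where $A\ge1$. Put $\delta=1/(2A)$. The existence of a $j$-clique in $G$ is a binary CSP with $\kappa=\binom j2$ constraints, whose alphabet is the vertex set. Pad the alphabet until $L\ge\kappa^{1/\delta}$ and $L$ is large enough for the theorem. Then $\nu\le f(j)\,|G|$ for a computable $f$, and $\kappa\le L^\delta\le L^{1-\delta}$. The resulting auction has $N=\poly(\nu)$ and $(\log k)^A\le L^{2\delta A}=L$. So clique is decided in time $\poly(\nu)$, and $\FPT=\Wone$.

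For (b), we convert a 3-CNF formula with $s$ clauses to a sparse CSP by a standard routing argument (compare~\cite{Mar10}). Write the truth values of all variable occurrences in a string of length $4^j=\Theta(s)$, with $j\ge2$ and four consecutive positions reserved for each clause. Let $\pi$ be a permutation of the positions that cycles through the occurrences of each variable. The string comes from an assignment exactly when it is invariant under $\pi$.

By Bene\v s's theorem~\cite{Ben64}, $\pi$ can be written efficiently as a product of $4j-1$ permutations, each of which alters only one designated bit of the address of a position. Keep a copy of the string after each factor, and identify the last copy with the original. Cut every copy into $2^j$ blocks of $2^j$ bits, and let these blocks be the CSP variables. A block takes its bits from at most two blocks of the preceding copy, which two binary constraints enforce. One further constraint on each block of the original checks the clauses inside it. The CSP is satisfiable if and only if the formula is. It has $\kappa=O(\sqrt s\log s)$ constraints and alphabet size $2^{O(\sqrt s)}$.

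Pad to $L=\lceil s^{1/2+\gamma/5}\rceil$, so that $\kappa\le L^{1-\gamma/5}$ for large $s$. Theorem~\ref{thm:main} gives an auction with $N=2^{O(L)}$. An algorithm as in (b) would decide the formula in time $2^{O(L^{2-\gamma})}\le2^{O(s^{1-\gamma/10})}$, contradicting SH.\qed

\subsection{Remarks}

\paragraph{Revenue.}
If every bidder is given an identical twin, the revenue of every scheme equals its welfare. So Theorem~\ref{thm:main} and Corollary~\ref{cor:main} also hold for revenue. In particular, unless $\FPT=\Wone$, the additive PTAS of~\cite{CCD15} does not extend to a bounded number of signals.

\paragraph{Free games.}
A free game is a two-prover game with independent questions~\cite{AIM14}. Send $\ell$ to one prover, who answers $c\in C$, and send $t$ to the other, who answers $\beta\in B_t$. Accept if $\ell\cdot\beta=c(t)$. By Lemmas~\ref{lem:arith} and~\ref{lem:combine} and by~\eqref{eq:xi}, the value is $1$ if the CSP is satisfiable and at most $\eps$ otherwise. So free games have no additive PTAS unless $\FPT=\Wone$.

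\section{Signaling to Independent Bidders}\label{sec:iid}

The previous reduction relies on a scenario that is common to all bidders and that a winner tuple cannot choose. Among independent bidders, a winner tuple can select any set of types of total probability about $1/n$. This calls for a different construction.

\begin{theorem}\label{thm:iid}
Assume SH and fix $\delta\in(0,1)$. No polynomial-time algorithm distinguishes $\OPT_k\ge1-\eps$ from $\OPT_k\le\eps$ in i.i.d.\ instances with values in $\{0,1\}$, where $\eps=2^{-\log^{1-\delta}N}$.
\end{theorem}

We start from the quasilinear PCP theorem, in its bounded-occurrence form.

\begin{theorem}[\cite{BS08,Din07,PY91}]\label{thm:pcp}
There are constants $\alpha,\Delta>0$ and a polynomial-time map from 3-CNF formulas with $s$ clauses to 3-CNF formulas with $\Lambda\le s\cdot\poly(\log s)$ variables, each occurring in at most $\Delta$ clauses, with the following property. If the input is satisfiable, so is the output. Otherwise every assignment falsifies at least $\alpha\Lambda$ clauses of the output.
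\end{theorem}

Fix an integer $p>14/\delta$. By adding unused variables and decreasing the constant $\alpha$, assume that $\Lambda=b^p$ for an integer $b$. We may take $b$ to be large, since otherwise exhaustive search decides the formula. Divide the variables into $\ell=b^{p-1}$ blocks of size $b$.

Represent each variable as the exclusive-or of two \emph{shares}. A \emph{literal} is a share together with a bit for it. Let $\Omega$ be the set of all $4\Lambda$ literals. Two literals are \emph{opposite} if they give different bits to the same share. A \emph{forbidden set} is either a pair of opposite literals, or a set of at most six literals that assigns both shares of every variable of a clause so as to falsify it. The auction is as follows.
\begin{itemize}
\item The state consists of one uniformly random literal from each block, chosen independently.
\item A type is a uniformly random sequence in $\Omega^\ell$. It is \emph{valid} if it contains no forbidden set.
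\item A type has value $1$ for a state if the type is valid and none of its literals is opposite to a literal of the state. Otherwise its value is $0$.
\item $n=k=2^\ell\Lambda$.
\end{itemize}
Put $\gamma=2b^{-6}$ and $\tau=2^{-b^{p-14}}$. Note that $\gamma\ell=2b^{p-7}$.

\begin{lemma}\label{lem:iidyes}
If the formula is satisfiable, then $\OPT_k\ge1-2e^{-\Lambda}$.
\end{lemma}

\begin{lemma}\label{lem:valid}
There is a constant $c>0$ with the following property. If the formula is unsatisfiable and $Y\subseteq\Omega$ has $|Y|\le2(1+\gamma)\Lambda$, then a random type is valid and contained in $Y$ with probability at most $2^{1-\ell}\exp(\gamma\ell-cb^{p-6})$.
\end{lemma}

\begin{lemma}\label{lem:iidno}
If the formula is unsatisfiable, then every winner tuple $w$ has $\Pr_\theta[g_w(\theta)\ge\tau]\le\tau/k$.
\end{lemma}

These lemmas imply the theorem. For an unsatisfiable formula, Lemma~\ref{lem:iidno} and~\eqref{eq:union} give $\OPT_k\le2\tau$. For a satisfiable one, Lemma~\ref{lem:iidyes} gives $\OPT_k\ge1-2\tau$. The instance has $\log N=O(\ell\log\Lambda)$, which is at most $b^p$ for large $b$, and it can be built in time $\poly(N)$. Since $p(1-\delta)<p-14$, we have $2\tau\le\eps$. A polynomial-time algorithm would therefore decide 3-SAT in time $2^{O(\Lambda^{1-1/p}\log\Lambda)}$, contradicting SH.

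\subsection{Proof of Lemma~\ref{lem:iidyes}}

Fix a satisfying assignment. A \emph{sharing} is a set of $2\Lambda$ literals, one for each share, whose exclusive-ors give this assignment. The literals of a state belong to distinct variables, so a uniformly random sharing contains a given state with probability $2^{-\ell}$. Hence there are $k$ sharings that together cover all but a $(1-2^{-\ell})^k\le e^{-\Lambda}$ fraction of the states.

For each of these sharings $S$, let $w_S$ select a bidder whose type is contained in $S$, whenever there is one. There is one with probability at least $1-(1-2^{-\ell})^n\ge1-e^{-\Lambda}$. Such a type is valid and has value $1$ for every state contained in $S$. Lemma~\ref{lem:tuples} gives the bound.\qed

\subsection{Proof of Lemma~\ref{lem:valid}}

By enlarging $Y$ if necessary, assume $|Y|\ge2\Lambda$. We first show that $Y$ contains at least $\alpha\Lambda/(6\Delta)$ pairwise disjoint forbidden sets. This is clear if at least $\alpha\Lambda/(2\Delta)$ shares have both of their literals in $Y$.

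Otherwise, since $|Y|\ge2\Lambda$, fewer than $\alpha\Lambda/(2\Delta)$ shares have no literal in $Y$. Choose a literal for each share, from $Y$ whenever possible. The resulting assignment falsifies at least $\alpha\Lambda$ clauses, and at least $\alpha\Lambda/2$ of them use only literals from $Y$. Among these, a greedy choice gives at least $\alpha\Lambda/(6\Delta)$ clauses with no variable in common. They yield the required forbidden sets.

A random type is contained in $Y$ with probability $(|Y|/4\Lambda)^\ell\le2^{-\ell}e^{\gamma\ell}$. Conditioned on this, it consists of $\ell$ independent uniform draws from $Y$. The probability of containing no forbidden set is nonincreasing in the number of draws, and a Poisson variable of mean $\ell/2$ is at most $\ell$ with probability at least $1/2$. So, at the cost of a factor of $2$, we may use this Poisson number of draws instead. Each literal of $Y$ then appears independently, with probability at least $1-e^{-1/(8b)}\ge1/(16b)$. The conditional probability of being valid is therefore at most
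\[
2\big(1-(16b)^{-6}\big)^{\alpha\Lambda/(6\Delta)}\le2\exp(-cb^{p-6}),
\]
where $c=\alpha/(6\cdot16^6\Delta)$.\qed

\subsection{Proof of Lemma~\ref{lem:iidno}}

Let $\pi$ be the distribution of the type of the bidder selected by $w$. A type can be selected only if some bidder has it, so $\pi$ is pointwise at most $n$ times the uniform distribution. The score $g_w(\theta)$ is the probability that a type drawn from $\pi$ has value $1$ for $\theta$.

Let $A=\{\theta:g_w(\theta)\ge\tau\}$, and suppose that $\lambda(A)>\tau/k$. Draw $\theta$ uniformly from $A$, and independently draw $m=b^7$ types from $\pi$. Let $E$ be the event that all these types have value $1$ for $\theta$. Then
\[
\Pr[E]\ge\tau^m=2^{-b^{p-7}}.
\]
Let $Y$ be the set of literals appearing in the $m$ types. Call $Y$ \emph{small} if $|Y|\le2(1+\gamma)\Lambda$.

If $Y$ is not small, $E$ requires $\theta$ to lie in a set of fewer than $2(1-\gamma)\Lambda$ literals, namely those not opposite to a member of $Y$. By the AM--GM inequality over the blocks, at most a $\big((1-\gamma)/2\big)^\ell$ fraction of all states lie in this set. Thus, for large $b$,
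\[
\Pr[E\text{ and }Y\text{ is not small}]\le2^{-\ell}e^{-\gamma\ell}\cdot\frac k\tau=\frac{\Lambda}{\tau}\,e^{-2b^{p-7}}\le\frac{\tau^m}2.
\]
So with probability at least $\tau^m/2$, all $m$ types are valid and lie in a common small set. There are at most $2^{4\Lambda}$ small sets. By Lemma~\ref{lem:valid} and the bound on $\pi$,
\[
\frac{\tau^m}2\le2^{4\Lambda}\Big(n\,2^{1-\ell}\exp(\gamma\ell-cb^{p-6})\Big)^m.
\]
Taking $m$th roots gives $\tau\le4\Lambda\exp\big(O(b^{p-7})-cb^{p-6}\big)$, which is false for large $b$.\qed

\subsection{Remarks}

Theorem~\ref{thm:iid} has a larger gap than Theorem~\ref{thm:main}, but it is weaker in two respects. We do not know whether hardness for i.i.d.\ bidders follows from $\FPT\ne\Wone$ alone. Nor do we know whether the runtime $N^{\log^{1-o(1)}N}$ is necessary for such bidders at constant $\eps$.

\section{Signaling without Additive Loss}\label{sec:np}

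Since the highest of $n$ nonnegative values lies between their average and their sum, every instance has $\OPT_1\ge\OPT_\infty/n$. We show that this trivial guarantee is the best possible.

\begin{theorem}\label{thm:np}
Fix $n\ge2$, $\eps\in(0,1/4)$, and a sufficiently large integer $d$. Let $k=n^d$ and $K=\lceil\exp(\eps^2(2^d-1)/4)\rceil$. For explicit instances with $n$ bidders and values in $\{0,1\}$, it is NP-hard to distinguish
\[
\OPT_k\ge(1-\eps)\,\OPT_\infty\qquad\text{from}\qquad\OPT_K\le(1/n+\eps)\,\OPT_\infty.
\]
\end{theorem}

In particular, no quasi-polynomial-time algorithm achieves a constant ratio for all $n$ unless NP has quasi-polynomial-time algorithms.

We reduce from the following problem. Let $G$ be a finite abelian group and $C$ a subgroup of $G^J$. An instance of Max-$C$ has disjoint sets of variables $V_1,\dots,V_J$, and an explicit distribution over constraints $(v,b)$ with $v\in V_1\times\dots\times V_J$ and $b\in G^J$. An assignment $f$ of elements of $G$ to the variables satisfies $(v,b)$ if $f(v)-b\in C$, where $f$ is applied coordinatewise.

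\begin{theorem}[Chan~\cite{Cha16}]\label{thm:chan}
Let $J\ge3$, and let $C$ be a proper subgroup of $G^J$ such that any two coordinates of a uniformly random element of $C$ are uniform on $G^2$. For every $\eta>0$, it is NP-hard to distinguish instances of Max-$C$ in which some assignment satisfies a random constraint with probability at least $1-\eta$ from those in which every assignment does so with probability at most $|C|/|G|^J+\eta$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:np}}

Let $G=\ZZ_n$ and $J=2^d-1$. Index the coordinates by the nonzero vectors $x\in\{0,1\}^d$, and let $C=\{(\langle a,x\rangle)_x:a\in\ZZ_n^d\}$. Then $|C|=k$. Any two distinct nonzero $0/1$ vectors have a $2\times2$ minor equal to $\pm1$, so Theorem~\ref{thm:chan} applies. We use it with $\eta=\min\{\eps,k/n^J\}$.

The bidders are the elements of $\ZZ_n$. The scenario $t$ is uniform among the $r$ variables of the Max-$C$ instance. The state is a random constraint $(v,b)$ together with an independent uniform $c\in C$. Bidder $i$ has value $1$ if $t=v_j$ and $i=b_j+c_j$ for some $j$, and value $0$ otherwise. Thus $\OPT_\infty=J/r$. A winner tuple $w$ is an assignment, and its score is $1/r$ times the number of zero coordinates of $w(v)-b-c$.

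Suppose $f$ satisfies a random constraint with probability at least $1-\eta$. For $\sigma\in C$, let $w_\sigma(t)=f(t)+\sigma_j$ for $t\in V_j$. If $f$ satisfies $(v,b)$, then $\sigma=c-(f(v)-b)$ lies in $C$, and $w_\sigma$ has score $J/r$ in state $(v,b,c)$. Hence $\OPT_k\ge(1-\eps)\OPT_\infty$.

In the other case, fix a winner tuple $w$ and a vector $y\in G^J$. Subtracting $y_j$ from $w$ on each $V_j$ gives another assignment, so
\[
\Pr[w(v)-b-c=y]=\frac1k\Pr[w(v)-y-b\in C]\le\frac1k\Big(\frac k{n^J}+\eta\Big)\le\frac2{n^J}.
\]
So the distribution of $w(v)-b-c$ is at most twice the uniform one. By Hoeffding's inequality, its fraction of zero coordinates reaches $1/n+\eps/2$ with probability at most $2e^{-\eps^2J/2}$. Now~\eqref{eq:union} with $\tau=(1/n+\eps/2)J/r$ gives
\[
\OPT_K\le\Big(\frac1n+\frac\eps2+2Ke^{-\eps^2J/2}\Big)\OPT_\infty\le\Big(\frac1n+\eps\Big)\OPT_\infty
\]
for large $d$.\qed

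\section{Signaling with Few Bidders or Few Signals}

The algorithm of~\cite{CCDT14} runs the greedy algorithm over the winner tuples induced by all small multisets of states. We observe that these multisets can be taken from a small random pool.

\begin{theorem}\label{thm:alg}
Given an explicit instance and $\eps\in(0,1)$, a randomized algorithm with runtime $(2k/\eps)^{O(\log(2n)/\eps^2)}\poly(N)$ outputs a scheme with $k$ signals and expected welfare at least $(1-1/e)(\OPT_k-\eps)$.
\end{theorem}

\begin{proof}
Let $s=\lceil8\ln(2n)/\eps^2\rceil$, and draw a pool of $m=\lceil8ks/\eps\rceil$ independent states from $\lambda$. For each choice $Y$ of $s$ members of the pool, let $w_Y(t)$ be a bidder maximizing $\sum_{\theta\in Y}\V^t(i,\theta)$. There are at most $\binom ms\le(9ek/\eps)^s$ such tuples. The function $W\mapsto\Ex_\theta\max_{w\in W}g_w(\theta)$ is monotone and submodular, so the greedy algorithm selects $k$ of these tuples within a factor $1-1/e$ of the best choice~\cite{NWF78}. By Lemma~\ref{lem:tuples}, it remains to show that the best choice has expected value at least $\OPT_k-\eps$.

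Fix an optimal deterministic scheme, which partitions $\Theta$ into $k$ classes. Classes of probability below $\eps/(4k)$ contribute at most $\eps/4$ in total. Any other class receives at least $2s$ members of the pool in expectation. By the Chernoff bound it receives fewer than $s$ with probability at most $e^{-s/4}\le\eps/4$.

If it receives at least $s$, let $Y$ be the first $s$; these are independent draws from the class. In each scenario, Hoeffding's maximal inequality bounds the expected largest error among the $n$ empirical values by $\sqrt{\ln(2n)/(2s)}\le\eps/4$. So $w_Y$ loses at most $\eps/2$ in expectation on this class. Averaging over the classes, the three losses add up to at most $\eps$.
\end{proof}

\end{document}
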